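\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ra}{\Rightarrow}
\newcommand{\tmax}{t\text{-Max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{$w$-divisorial domains and common denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the local characterization of
$w$-divisorial domains due to El Baghdadi and Gabelli. It rests on one
observation: if $M$ is a $t$-maximal ideal of a $TV$-domain $R$, then a
fractional ideal contained in $R_M$ has a common denominator outside $M$.
\end{abstract}

\maketitle

\section*{Introduction}

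Domains whose nonzero ideals are all divisorial go back to H. Bass \cite{Ba},
E. Matlis \cite{Ma1} and W. Heinzer \cite{H}. Heinzer showed that they are
$h$-local \cite[Theorems 2.4 and 2.5]{H}, and S. Bazzoni and L. Salce proved
that they are exactly the $h$-local domains with divisorial localizations at
all maximal ideals \cite[Proposition 5.4]{BS}. E. Houston and M. Zafrullah
\cite{HZ} considered the weaker requirement that $t$-ideals be divisorial.
S. El Baghdadi and S. Gabelli then imposed it on $w$-ideals, and characterized
the resulting class in three ways by means of the localizations at $t$-maximal
ideals \cite[Theorem 1.5]{EG}.

Their proof has three stages. First, a nonzero intersection of $w$-ideals not
contained in a $t$-maximal ideal $M$ is not contained in $M$; this is taken
from \cite[Lemma 1.2]{HZ}. Next, Heinzer's arguments are applied to two
families of ideals, to show that the domain is weakly Matlis. Finally, the
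formula $I_vR_M=(IR_M)_v$ for weakly Matlis domains is taken from the work of
D. D. Anderson and M. Zafrullah \cite[Corollary 5.3]{AZ}. The most recent
treatment known to us, given by T. Dumitrescu and M. Epure for divisorial
multiplicative lattices \cite[Theorems 12, 14 and 15]{DE}, passes through the
same three stages and also quotes the last one.

Here we prove the whole of \cite[Theorem 1.5]{EG} by a shorter route, in which
localization comes first. No lemma on intersections of families of ideals is
needed, and nothing is quoted except the general properties (a)--(c) below,
which hold in every domain.

In Section 1 we show that, in a $TV$-domain or a weakly Matlis domain, each
fractional ideal contained in $R_M$ has a denominator outside $M$. The formula
$I_vR_M=(IR_M)_v$ follows at once. For weakly Matlis domains the formula is
known \cite{AZ}, as are its analogues for $h$-local domains and Jaffard
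families (see \cite[Lemma 2.3]{BS} and \cite[Lemma 5.3]{S}). The point is that
it can be obtained directly from $t=v$.

In Section 2 we apply this to the fractional ideal $R_M\cap a^{-1}R$. Its
denominator yields both halves of the weakly Matlis property, and the
characterization follows (Theorem \ref{main}). Remark \ref{credit} says which
ideas are borrowed.

\smallskip
We fix a domain $R$, different from its quotient field $K$. Fractional ideals
are understood to be nonzero, and $(J:I)=\{x\in K\,;\ xI\sub J\}$. For a
fractional ideal $I$ of $R$, put
$$I_v=(R:(R:I)),\qquad I_t=\bigcup J_v,\qquad
I_w=\bigcap_{M\in\tmax(R)}IR_M .$$
Here $J$ runs over the finitely generated fractional ideals contained in $I$,
and $\tmax(R)$ is the set of $t$-{\it maximal} ideals, the maximal members
among the proper ideals $I$ of $R$ with $I=I_t$. In the expression $(IR_M)_v$,
the $v$-operation is that of $R_M$. We use the following standard facts, for
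which one may consult \cite{Gr, HK, HH} or the Introduction of \cite{EG}.

\begin{itemize}
\item[(a)] The maps $v$, $t$, $w$ are star operations: they are closure
operations that fix $R$ and commute with multiplication by nonzero elements of
$K$. In particular $R=\bigcap_{M\in\tmax(R)}R_M$.
\item[(b)] $I_w\sub I_t\sub I_v$, and $I_wR_M=IR_M$ for $M\in\tmax(R)$.
\item[(c)] Every proper $t$-ideal lies in a $t$-maximal ideal, $t$-maximal
ideals are prime, and a prime minimal over a nonzero principal ideal is a
$t$-ideal.
\end{itemize}

One calls $R$ {\it divisorial} if $I=I_v$ for all $I$, $w$-{\it divisorial} if
$w=v$, and a $TV$-{\it domain} if $t=v$. By (b), a $w$-divisorial domain is a
$TV$-domain. The domain $R$ is {\it weakly Matlis} if every nonzero element
lies in only finitely many $t$-maximal ideals and every prime $t$-ideal lies in
only one. By (c), each nonzero prime contains a prime $t$-ideal. So the second
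requirement means that no nonzero prime lies in two distinct $t$-maximal
ideals.

\section{Localizations of $TV$-domains and weakly Matlis domains}

A finitely generated submodule of $R_M$ always has a common denominator outside
$M$. For the two classes of domains that concern us, the same holds for
fractional ideals that are not finitely generated.

\begin{lemma}\label{den}
Assume that $R$ is a $TV$-domain or a weakly Matlis domain, and let
$M\in\tmax(R)$. If a fractional ideal $A$ of $R$ is contained in $R_M$, then
$sA\sub R$ for some $s\in R\sm M$.
\end{lemma}

\begin{proof}
Replacing $A$ by $A+R$, we may assume that $(R:A)\sub R$.

Let $R$ be a $TV$-domain. If $J\sub A$ is finitely generated, then $uJ\sub R$
for some $u\in R\sm M$, and so $uJ_v\sub R$. Hence $A_v=A_t\sub R_M$. Suppose
that $(R:A)\sub M$. Then $(R:M)\sub A_v\sub R_M$. For every other $t$-maximal
ideal $N$ we also have $(R:M)\sub R_N$, since $M\nsubseteq N$. Thus $(R:M)=R$,
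which is impossible because $M_v=M_t=M$. So we can take $s\in(R:A)\sm M$.

Let $R$ be weakly Matlis, and choose $0\neq a\in R$ with $aA\sub R$. Let
$N\neq M$ be a $t$-maximal ideal containing $a$. No prime containing $a$ lies
in $M\cap N$, so $aR$ meets the multiplicative set $(R\sm M)(R\sm N)$. That is,
$aR_N$ contains an element of $R\sm M$. Choose one such element for each of
these finitely many $N$, and let $s\in R\sm M$ be their product. Then
$s\in aR_N$, and so $sA\sub R_N$, for all $t$-maximal ideals $N\neq M$. Since
also $sA\sub R_M$, we get $sA\sub R$.
\end{proof}

\begin{proposition}\label{loc}
If $R$ is a $TV$-domain or a weakly Matlis domain, then $I_vR_M=(IR_M)_v$ for
all fractional ideals $I$ and all $M\in\tmax(R)$.
\end{proposition}

\begin{proof}
If $0\neq x\in(R_M:IR_M)$, then Lemma \ref{den}, with $A=xI$, gives
$s\in R\sm M$ such that $sx\in(R:I)$. Hence $(R_M:IR_M)\sub(R:I)R_M$, and the
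opposite inclusion is trivial. Using this equality for $(R:I)$ and then for
$I$, we obtain
$$I_vR_M=(R_M:(R:I)R_M)=(R_M:(R_M:IR_M)).\qedhere$$
\end{proof}

\section{$w$-divisorial domains}

So far only the equality $t=v$ has been exploited. To reach the weakly Matlis
property we also use $J_v=J_w$, but only for two-generated ideals $J$.

\begin{lemma}\label{wm}
Every $w$-divisorial domain is weakly Matlis.
\end{lemma}

\begin{proof}
Let $R$ be $w$-divisorial, hence a $TV$-domain, and fix $0\neq a\in R$. For
each $M\in\tmax(R)$, Lemma \ref{den} provides $s_M\in R\sm M$ with
$s_M(R_M\cap a^{-1}R)\sub R$. We claim that
\begin{equation}\tag{$*$}
s_M\in aR_N\quad\text{for every $t$-maximal ideal }N\neq M.
\end{equation}
Write $s=s_M$, pick $u\in N\sm M$, and put $J=aR+suR$. Since $su\notin M$, we
have $(R:J)\sub R_M\cap a^{-1}R$. Therefore $s(R:J)\sub R$, that is,
$s\in J_v=J_w\sub JR_N$. So $s(1-uy)\in aR_N$ for some $y\in R_N$. As $1-uy$ is
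a unit of $R_N$, this proves $(*)$.

Suppose that $a\in P\sub M\cap N$, where $P$ is prime and $M\neq N$ are
$t$-maximal. Then $(*)$ gives $s_M\in PR_N\cap R=P\sub M$, a contradiction.
Since $a$ is arbitrary, no nonzero prime lies in two $t$-maximal ideals.

The ideal generated by all the $s_M$ lies in no $t$-maximal ideal, so its
$t$-closure is $R$. Hence $(s_{M_1},\dots,s_{M_n})_t=R$ for some
$M_1,\dots,M_n$. By $(*)$, a $t$-maximal ideal $N$ that contains $a$ and
differs from every $M_i$ would contain every $s_{M_i}$, which is impossible.
Thus $a$ lies in at most $n$ $t$-maximal ideals.
\end{proof}

We can now prove the theorem of El Baghdadi and Gabelli.

\begin{theorem}[{\cite[Theorem 1.5]{EG}}]\label{main}
For a domain $R$, these four conditions are equivalent:
\begin{itemize}
\item[(1)] $R$ is $w$-divisorial;
\item[(2)] $R$ is weakly Matlis, and $R_M$ is divisorial for all
$M\in\tmax(R)$;
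\item[(3)] $R$ is a $TV$-domain, and $R_M$ is divisorial for all
$M\in\tmax(R)$;
\item[(4)] $IR_M=(IR_M)_v=I_vR_M$ for all fractional ideals $I$ of $R$ and all
$M\in\tmax(R)$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\ra(3)$. We know that $R$ is a $TV$-domain. A nonzero ideal of $R_M$ has
the form $IR_M$ with $I$ an ideal of $R$, and by Proposition \ref{loc},
$$(IR_M)_v=I_vR_M=I_wR_M=IR_M.$$

$(1)\ra(2)$. Combine $(1)\ra(3)$ with Lemma \ref{wm}.

$(2)\ra(4)$ and $(3)\ra(4)$. The first equality holds because $R_M$ is
divisorial, and the second is Proposition \ref{loc}.

$(4)\ra(1)$. We have $I_v\sub I_vR_M=IR_M$ for every $M\in\tmax(R)$. Hence
$I_v\sub I_w$, and so $I_v=I_w$ by (b).
\end{proof}

Recall that $R$ is $h$-{\it local} if every nonzero element lies in only
finitely many maximal ideals and every nonzero prime lies in only one. The
theorem of Heinzer and Bazzoni--Salce was not used above, and it comes out as
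a special case.

\begin{corollary}[{\cite[Proposition 5.4]{BS}}]
A domain $R$ is divisorial exactly when it is $h$-local and its localizations
at maximal ideals are divisorial.
\end{corollary}

\begin{proof}
Either condition makes every maximal ideal $M$ a $t$-ideal. This is clear if
$R$ is divisorial. If $R_M$ is divisorial and $J\sub M$ is nonzero and finitely
generated, then $(R_M:JR_M)=(R:J)R_M$, whence
$J_v\sub(JR_M)_v\cap R=JR_M\cap R\sub M$. So in both cases the $t$-maximal
ideals are the maximal ideals, $w$ is the identity, and weakly Matlis means
$h$-local. Now apply the equivalence of (1) and (2) in Theorem \ref{main}.
\end{proof}

\begin{remark}\label{credit}
The inequality $(R:M)\neq R$, which drives the first half of Lemma \ref{den},
also underlies the intersection lemmas of Heinzer and of Houston and Zafrullah.
The two are related as follows. The module $A=R_M\cap a^{-1}R$ is the union of
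the $(R:aR+uR)$ with $u\in R\sm M$, so $(R:A)=\bigcap_u(aR+uR)_v$. When $w=v$,
this is the intersection of all $w$-ideals of $R$ that contain $a$ and are not
contained in $M$, which is the ideal used in \cite[Lemma 1.2]{EG}, following
\cite{H}. Working with $A$ instead makes the intersection lemma unnecessary,
and the argument that finds $s_M$ also gives Proposition \ref{loc}.

In Lemma \ref{wm}, the ideal $aR+suR$ is a variant of the ideal $P+x^2R$ in
\cite[Theorem 2.4]{H}, and the last paragraph is Heinzer's covering argument
\cite[Theorem 2.5]{H}. Property $(*)$, for all $a$, says that
$R_M\cdot\bigcap_{N\neq M}R_N=K$. This is the $t$-version of a condition by
which Matlis characterized $h$-local domains \cite{Ma}; see also
\cite[Proposition 4.2]{S}. The second half of Lemma \ref{den} is the familiar
derivation of that condition, included to keep the proof self-contained.
\end{remark}

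\end{document}
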